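# Rate and range of high-spin bosonization in the collective modes of a trapped one-dimensional Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the collective modes of a trapped one-dimensional SU($\kappa$) Fermi gas with repulsive interactions approach those of a spinless Bose gas. We work at zero temperature, using the Bethe ansatz equation of state and hydrodynamics. Up to errors of order $\kappa^{-4}$, the fermions behave as Lieb–Liniger bosons with an explicit excluded length. Every compressional frequency therefore approaches its bosonic value from above, at the rate $\kappa^{-2}$. We also show that the Bose sound velocity and the Fermi velocity add in quadrature, with relative error $O(\kappa^{-1}\ln^3\kappa)$ uniformly in the coupling. This gives the exact condition for bosonization of the breathing mode, and the position and depth of the dip in its frequency.

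## I. Introduction

In gases of alkaline-earth-like atoms such as $^{173}$Yb, collisions do not depend on the nuclear spin. The number $\kappa$ of spin components can thus be varied at fixed interaction, which tunes the importance of Pauli exclusion. Yang and You [1] showed that in one dimension (1D) the ground state energy tends, as $\kappa\to\infty$, to that of the spinless Lieb–Liniger Bose gas [2].

Evidence for this high-spin bosonization was found in the breathing mode measured at LENS [3]. Liu and Hu [4] computed the mode frequencies numerically as functions of $\kappa$ and of the interaction parameter $\delta=Na_{1D}^2/a_{ho}^2$. Their curves agree with the data and approach the bosonic curve. They also show a dip, and much slower convergence at large $\delta$. The numerics do not give the law of convergence or the range of $\delta$ in which it holds.

Here we obtain both, within the same framework. Let $\nu_j(\kappa,\delta)=\omega_j^2/\omega^2$ be the squared frequency of mode $j$ in trap units, with $j=2$ the breathing mode. The label $B$ refers to the Bose gas. There are three results.

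**(i) Excluded length.** With $\psi$ the digamma function, define

$$
b_\kappa=\frac2\kappa\left[\psi\left(1+\frac1\kappa\right)-\psi(1)\right]=\frac{\pi^2}{3\kappa^2}-\frac{2\zeta(3)}{\kappa^3}+O(\kappa^{-4}).\tag{1}
$$

Let the label "hc" refer to Lieb–Liniger bosons that each exclude a length $b_\kappa|a_{1D}|/2$. There is a constant $c>0$ such that, uniformly in $\kappa\ge2$, $j$ and $\delta\le c\kappa^3$,

$$
\nu_j(\kappa,\delta)=\nu_j^{\rm hc}(\delta)\left[1+O(\delta^{4/3}\kappa^{-4})\right].\tag{2}
$$

At any fixed $\delta>0$ and $j\ge2$,

$$
\nu_j(\kappa,\delta)=\nu_j^B(\delta)+W_j(\delta)\,b_\kappa+O(\kappa^{-4}),\qquad W_j(\delta)>0.\tag{3}
$$

Equation (33) expresses $W_j$ through the Bose gas alone.

**(ii) A law uniform in the coupling.** Let $v_\kappa$ and $v_B$ be the sound velocities at the same density $n$ and coupling, and let $v_F=\pi\hbar n/(m\kappa)$. As $\kappa\to\infty$, uniformly in the density and coupling,

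$$
v_\kappa^2=(v_B^2+v_F^2)\,[1+O(\eta)],\qquad \eta=\kappa^{-1}\ln^3\kappa.\tag{4}
$$

The equation of state $\mu=\mu_B+mv_F^2/2$ gives every $\nu_j$ with the same relative error, uniformly in $j$ and $\delta$.

**(iii) Range of bosonization and the dip.** If $\kappa\to\infty$ and $\delta$ varies with $\kappa$ in any way, then

$$
\nu_2(\kappa,\delta)-\nu_2^B(\delta)\to0\quad\text{if and only if}\quad\delta/\kappa^3\to0.\tag{5}
$$

For any sufficiently large fixed $\delta_1$, the minimum of $\nu_2$ over $\delta\ge\delta_1$ obeys

$$
\delta_{\rm dip}\sim\frac{35\sqrt2}{64\pi^2}\,\kappa^2,\qquad 
\nu_{\rm dip}-3\sim\frac3{16}\left(\frac{225\pi^2}{28\kappa^2}\right)^{1/3}.\tag{6}
$$

These are approximately $0.078\,\kappa^2$ and $0.806\,\kappa^{-2/3}$.

The closest earlier analytic results concern limiting couplings. Guan, Ma and Wilson [5] expanded the homogeneous energy at weak and at strong repulsion. Their leading strong-coupling correction contains the factor $1-b_\kappa/2$, and result (i) shows that $b_\kappa$ also governs arbitrary fixed coupling. Yang and Pu [6] found the breathing mode shift to first order in the inverse coupling, and few-atom SU($\kappa$) systems were studied in Ref. [7]. The dip at $\kappa=2$ was predicted in Ref. [8]. Breathing mode shifts for perturbative equations of state were derived in Ref. [9]. The weak-coupling scaling variable that appears below is the 't Hooft coupling used for the attractive gas in Ref. [10]. To our knowledge, Eqs. (2)–(6) are new.

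Section II defines the model and Sec. III treats the homogeneous gas. Section IV adds the trap, Sec. V derives the frequencies, and Sec. VI summarizes the results and their scope.

## II. Model Hamiltonian

We take $N$ fermions, divided equally among $\kappa$ components, with

$$
\mathcal H=\sum_i\left(-\frac{\hbar^2}{2m}\partial_{x_i}^2+\frac12m\omega^2x_i^2\right)+g_{1D}\sum_{i<l}\delta(x_i-x_l).\tag{7}
$$

Here $g_{1D}=2\hbar^2/(m|a_{1D}|)$, and $a_{ho}=\sqrt{\hbar/m\omega}$. We set $\hbar=2m=|a_{1D}|/2=1$. The usual dimensionless coupling is then $\gamma=1/n$, and $\delta=2N\omega$.

Constants in $O(\cdot)$ and $\lesssim$ are absolute, unless a parameter is declared fixed. We write $X\asymp Y$ when $X\lesssim Y\lesssim X$.

## III. Homogeneous equation of state

### A. Bethe ansatz equation

Consider functions $f(k)$ supported in $[-Q,Q]$. A symbol $a(t)$ defines an operator $A$ on them by

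$$
\langle f,Af\rangle=\int a(|\xi|)\,|\hat f(\xi)|^2\,\frac{d\xi}{2\pi}.
$$

Sutherland's ground state equations [11] reduce to

$$
Af=1,\qquad a_\kappa(t)=\frac{1-e^{-t}}{1-e^{-\kappa t}},\qquad n=\int f\,\frac{dk}{2\pi},\qquad \frac EL=\int k^2f\,\frac{dk}{2\pi}.\tag{8}
$$

The form used in Ref. [4] is $f+\sum_{l=0}^{\kappa-1}e^{-lt}f_{\rm out}=\kappa$, with $f_{\rm out}$ supported outside the interval. Applying the multiplier $a_\kappa$ gives Eq. (8). The Bose gas has $a_B=1-e^{-t}$.

We recall some standard identities [12]. Write $A=1-R$, with an even kernel $R(k-k')$, and put $f_p=A^{-1}k^p$ and $Z_p=f_p(Q)$. Differentiation in $Q$ gives $dn/dQ=Z_0^2/\pi$ and $d(E/L)/dQ=Z_0Z_2/\pi$, so $\mu=Z_2/Z_0$.

The function $\mu f_0-f_2$ thus vanishes at $\pm Q$. Its $k$ and $Q$ derivatives are $-2f_1$ and $f_0\,d\mu/dQ$, whence $Z_0\,d\mu/dQ=2Z_1$. Pairing $Af_1'=1-Z_1[R(k-Q)+R(k+Q)]$ with $f_0$ gives $Z_0Z_1=\pi n$. Therefore

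$$
h(n)\equiv\frac12\frac{d\mu}{dn}=\frac{\pi^2n}{Z_0^4}=\frac{Q^2}{n\,\ell'^2},\qquad \ell\equiv\ln n.\tag{9}
$$

Primes on $\ell$ denote derivatives in $\ln Q$. The squared sound velocity is $4nh$.

We also use two auxiliary symbols,

$$
a_\kappa^0=\frac t{1-e^{-\kappa t}},\qquad a_B^0=t.
$$

For these, $n^0$ and $\ell^0$ are defined in the same way, and $h^0$ by the last expression for $h$ in Eq. (9). For all four symbols,

$$
2\pi n(Q)=\langle1,A^{-1}1\rangle=\max_f\frac{(\int f)^2}{\langle f,Af\rangle}.\tag{10}
$$

The symbol $a_B^0$ has the semicircle solution $f=\sqrt{Q^2-k^2}$, so $n_B^0=Q^2/4$ and $h_B^0=1$.

### B. Estimates uniform in the number of components

*Regularity.* Put $\theta(t)=t/(e^t-1)$. The quantity $ta'/a$ equals $\theta(t)-\theta(\kappa t)$ for $a_\kappa$ and $1-\theta(\kappa t)$ for $a_\kappa^0$. The last term is absent for bosons. In all four cases $ta'/a$ lies in $[0,1]$ for $t>0$, and is uniformly bounded for $|\arg t|\le\pi/4$.

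Rescaling $k$ shows that $e^{-\zeta}n(Qe^\zeta)$ is the density on $[-Q,Q]$ for the symbol $a(te^{-\zeta})$. For real $\zeta>0$ this symbol lies between $e^{-\zeta}a$ and $a$. For complex $\zeta$ in a small disc of absolute radius, it differs from $a$ by at most $a/4$. The operator is then $A^{1/2}(1+T)A^{1/2}$ with $\|T\|\le1/4$, so $\ln[n(Qe^\zeta)/n(Q)]$ is analytic and bounded in the disc. Equation (10) and Cauchy's estimates give

$$
1\le\ell'\le2,\qquad |\ell^{(p)}|\le C_p\quad(p\ge2).\tag{11}
$$

By Eq. (9), the chemical potential and the pressure $P=\int n\,d\mu$ satisfy

$$
\mu\asymp nh\asymp Q^2,\qquad P\asymp nQ^2,\qquad \frac{d\ln P}{d\ln n}\asymp1.\tag{12}
$$

Each derivative of $\ln h$ and $\ln P$ with respect to $\ln n$ is also uniformly bounded.

*Comparison with the auxiliary symbols.* Let $M(t)\ge1$ be nonincreasing, with $tM(t)$ bounded near zero. Set $a=(1-e^{-t})M$ and $a^0=tM$. Both $a/t$ and $a^0/t$ are nonincreasing, so by rescaling $n/Q^2$ and $n^0/Q^2$ are nonincreasing in $Q$.

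Let $f=A^{-1}1$, $f_\tau(k)=f(k-\tau)$ and $\|g\|_a^2=\int a|\hat g|^2d\xi/2\pi$. We use a translation argument in the spirit of Ref. [13]. The function $(f+f_\tau)/2$ is supported in an interval of length $2Q+|\tau|$. It has integral $2\pi n$ and squared norm $2\pi n-\|f-f_\tau\|_a^2/4$. By Eq. (10), this squared norm is at least $2\pi n(1+|\tau|/2Q)^{-2}$. Hence

$$
\|f-f_\tau\|_a^2\le8\pi n\,\min(|\tau|/Q,\,1).\tag{13}
$$

Now take $g=\frac12\int_{-1}^1f_\tau\,d\tau$ as a trial function for $a^0$ on $[-Q-1,Q+1]$. Since $t/(1-e^{-t})\le1+t$,

$$
\frac{t}{1-e^{-t}}\frac{\sin^2t}{t^2}\le1+2(1-e^{-t})=1+\int\frac{|1-e^{it\tau}|^2}{\pi(1+\tau^2)}\,d\tau.
$$

For $Q\ge2$, Eq. (13) then yields $\|g\|_{a^0}^2\le2\pi n[1+O(Q^{-1}\ln Q)]$. This bounds $n^0(Q+1)$, and hence $n^0(Q)$, from below. Since also $a\le a^0$,

$$
0\le\ln(n/n^0)\lesssim Q^{-1}\ln Q\qquad(Q\ge2),\tag{14}
$$

with a constant independent of $M$. Combining this with Eq. (11) and $a_B\le1$ gives $n_B\asymp Q(1+Q)$ for all $Q$.

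*Differentiating error terms.* Let $G$ be analytic with $|G|\lesssim1$ in the unit disc, and let $0<\epsilon\le1/2$. If $|G|\lesssim\epsilon$ on $(-1,1)$, then

$$
|G^{(p)}(0)|\lesssim\epsilon\ln^p(1/\epsilon),\qquad p=1,2.\tag{15}
$$

If $|G|\lesssim\epsilon$ only on $[0,1)$, then on that interval

$$
|G(\zeta)-G(0)|\lesssim\zeta\,\epsilon\ln^2(1/\epsilon).\tag{16}
$$

Indeed, a Taylor polynomial of degree $O(\ln(1/\epsilon))$ approximates $G$ and $G'$ to $O(\epsilon)$ for $|\zeta|\le1/2$. Bernstein's polynomial inequality gives Eq. (15). Markov's gives Eq. (16) for $\zeta\le1/2$, and larger $\zeta$ are covered by the hypothesis.

Applying Eq. (15) to Eq. (14) gives, for fermions and bosons,

$$
|(\ell-\ell^0)^{(p)}|\lesssim Q^{-1}\ln^{p+1}Q\qquad(p=0,1,2;\ Q\ge3).\tag{17}
$$

### C. Fermi statistics as an excluded length

Write $A_\kappa=A_B+D$. The symbol of $D$ is $(1-e^{-t})/(e^{\kappa t}-1)$, which is positive and at most $t/(e^{\kappa t}-1)$. Its kernel therefore satisfies $|D(k)|\le D(0)$, and

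$$
2\pi D(0)=2\sum_{l\ge1}\left(\frac1{l\kappa}-\frac1{l\kappa+1}\right)=b_\kappa,\qquad 0\le D(0)-D(k)\le\frac{\pi^3k^2}{30\kappa^4}.\tag{18}
$$

The form $\langle f,A_Bf\rangle$ is an integral of $|f(k)-f(k')|^2$ against a positive kernel, so it does not increase under $f\to|f|$. Equation (10) then gives

$$
\left(\int|f|\right)^2\le2\pi n_B\langle f,A_Bf\rangle,\qquad 0\le D\le b_\kappa n_BA_B.\tag{19}
$$

If $D(k)$ is replaced by the constant $b/2\pi$, with $b=b_\kappa$, the solution is $f_{\rm hc}=f_B/(1+bn_B)$. The energy per particle is unchanged, and $1/n_{\rm hc}=1/n_B+b$. This is the excluded-length gas,

$$
E_{\rm hc}(N,L)=E_B(N,L-Nb).
$$

At equal $Q$ it has $P=P_B$ and $\mu=\mu_B+bP$. The link between constant kernels and hard rods is well known [14].

The exact equation reads $A_Bf_\kappa=1-bn_\kappa+r(k)$, where $r=[D(0)-D]*f_\kappa$. Since $\langle f_\kappa,A_Bf_\kappa\rangle\le2\pi n_\kappa\le2\pi n_B$, Eq. (19) gives $\int|f_\kappa|\le2\pi n_B$. By Eq. (18), $|r|\le\rho$ with

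$$
\rho\asymp Q^2n_B/\kappa^4\asymp P_B/\kappa^4.
$$

The Neumann series of $A_B^{-1}$ preserves positivity, so pointwise

$$
|f_\kappa-(1-bn_\kappa)f_B|\le\rho f_B.
$$

Let $Q\le c_1\kappa$, with $c_1$ a small constant. Then $bn_B\lesssim1$ and $\rho$ is small. Integrating the last inequality gives $n_\kappa=n_{\rm hc}[1+O(\rho)]$. Evaluating it at $k=Q$ gives the same relative accuracy for $Z_0$. Equation (9) and the bound on $d\ln h_\kappa/d\ln n$ now give, at the common density $n=n_{\rm hc}(Q)$,

$$
h_\kappa(n)=h_{\rm hc}(n)\left[1+O(P_{\rm hc}/\kappa^4)\right].\tag{20}
$$

At fixed $n$, the energy per particle thus exceeds the bosonic one by $b_\kappa P_B+O(\kappa^{-4})$. Ristivojevic's formula [15] for the magnon mass of the two-component Bose gas reads $m/m^*=P_B/n^2$ in our units. The leading shift is therefore the kinetic energy of an ideal $\kappa$-component Fermi gas of mass $m^*$.

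### D. Addition of sound velocities

The excluded-length estimate ceases to be useful at $Q\sim\kappa$. There we use the auxiliary problem, which can be solved exactly. Put $k_F=\pi n/\kappa$ and $p_*=\sqrt{k_F^2+n}$, and consider

$$
k(p)=p+\frac\kappa{2\pi}\ln\frac{p+k_F}{p-k_F},\qquad \frac{dk}{dp}=\frac{p^2-p_*^2}{p^2-k_F^2}.
$$

Such maps are familiar from free convolution with a semicircle [16]. This Schwarz–Christoffel map sends the upper half plane onto the region ${\rm Im}\,k>-\kappa/2$, slit along the real rays $|k|\ge Q\equiv k(p_*)$.

The harmonic function $U=2\,{\rm Im}\,p(k)$ vanishes on the slits and on the lower boundary. Let $f$ be its value on the real axis. In the upper half plane $p=k-n/k+\dots$ at infinity, so $U-2\,{\rm Im}\,k$ is the Poisson extension of $f$, and $\int f=2\pi n$.

In multiplier notation, the vertical derivative of $U$ on the real axis is $2-tf$ from above and $t\coth(\kappa t/2)f$ from below. These agree on $(-Q,Q)$, which is exactly the equation $A_\kappa^0f=1$. Since $dk/dp$ vanishes at $p_*$,

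$$
\frac{dQ}{dn}=\frac{p_*}n,\qquad h_\kappa^0(n)=1+\frac{\pi^2n}{\kappa^2}.\tag{21}
$$

We next show that the errors of the auxiliary problems nearly cancel between fermions and bosons. Fix $Q\ge2$, and put $\sigma=Q^2/\kappa^2$ and $\epsilon=Q^{-1}\ln Q$. Let $G(\lambda)=\ln(n/n^0)$ for $M=1+\lambda/(e^{\kappa t}-1)$. The values $\lambda=0$ and $1$ describe bosons and fermions.

By Eq. (14), $|G|\lesssim\epsilon$ for all $\lambda\ge0$. Equation (19) gives $D\lesssim\sigma A_B$, and the same argument gives $A_\kappa^0-A_B^0\lesssim\sigma A_B^0$. So $G$ is analytic and bounded in a disc of radius $\asymp1/\sigma$. By Eq. (16),

$$
\Delta\equiv(\ell_\kappa-\ell_\kappa^0)-(\ell_B-\ell_B^0)
\quad\text{obeys}\quad
|\Delta|\lesssim\epsilon\min(1,\sigma\ln^2Q)\le\frac{\ln^2Q}\kappa.\tag{22}
$$

Equation (15) then gives $\Delta'=O(\eta)$ for $3\le Q\le\kappa$. We now take $\kappa$ large and distinguish three ranges.

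*For $Q\le3$*, Sec. III C gives $h_\kappa(n)=h_B(n)[1+O(\kappa^{-2})]$. Also $\pi^2n/\kappa^2=O(\kappa^{-2})\,h_B(n)$, by Eq. (9).

*For $Q\ge\kappa$*, Eqs. (17) and (21) give $h_\kappa(n)=(1+\pi^2n/\kappa^2)[1+O(\eta)]$. Here $n\gtrsim\kappa^2$, so Eq. (17) also gives $h_B(n)=1+O(\eta)$.

*For $3\le Q\le\kappa$*, put $\phi=\ell_\kappa^0-\ell_B^0$. Equation (21) shows that $\phi$ and $\phi'$ are $O(\sigma)$. Note that $\sigma Q^{-1}\ln^3Q\le\eta$ in this range. By Eq. (17),

$$
2\ell_\kappa'-\ell_B'(\ell_\kappa^0)'=(2-\ell_B')\phi'+2\Delta'=O(\eta).
$$

At equal $Q$, Eqs. (9), (17) and (22) therefore give

$$
h_\kappa=h_Bh_\kappa^0\,[1+O(\eta)]=\left(h_B+\frac{\pi^2n_\kappa}{\kappa^2}\right)[1+O(\eta)].
$$

It remains to move the argument of $h_B$ from $n_B$ to $n_\kappa$. We have $\ln(n_B/n_\kappa)=O(\sigma)$ by Eq. (19), and $d\ln h_B/d\ln n=O(Q^{-1}\ln^3Q)$ by Eqs. (11) and (17). This costs another factor $1+O(\eta)$.

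The three ranges together give, for all $n>0$,

$$
h_\kappa(n)=\left[h_B(n)+\frac{\pi^2n}{\kappa^2}\right][1+O(\eta)],\tag{23}
$$

which is Eq. (4).

### E. Two properties of the Bose gas

The first is that the stiffness $S\equiv n^3d\mu/dn=2Z_1^4/\pi^2$ satisfies $dS/dP>0$. Put $\varphi(k)=f_1(Q-k)$ for $0\le k\le Q$. Since $f_1$ is odd,

$$
\varphi(k)=Q-k+\int_0^Q[R(k-k')-R(2Q-k-k')]\,\varphi(k')\,dk',
$$

with $R(k)=1/[\pi(1+k^2)]$. The kernel is nonnegative, and the kernel, source and domain all grow with $Q$. The Neumann series gives $dZ_1/dQ\ge1$, which proves the claim.

The second is the familiar weak-coupling form

$$
h_B(n)=1-\frac{1+o(1)}{2\pi\sqrt n}\qquad(n\to\infty).\tag{24}
$$

It follows from Eq. (9) and Kirchhoff's formula, proved by Hutson [17],

$$
F\equiv\frac{n_B}Q=\frac Q4+\frac{\ln(16\pi Q)-1}{4\pi}+r(Q),\qquad r(Q)\to0,
$$

provided that $Q\,dr/dQ\to0$.

To check this condition, rescale to a fixed interval and let dots denote $Q$ derivatives. Then $2\pi\ddot F=2\langle\dot Af,A^{-1}\dot Af\rangle-\langle f,\ddot Af\rangle$. By Cauchy–Schwarz, $Q^2\ddot F/F$ is at most the average, with weight $a_B|\hat f|^2$, of

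$$
a_B\,t\,\frac{d^2}{dt^2}\frac t{a_B}\lesssim\min(t^2,1)\lesssim\int_0^1|1-e^{it\tau}|^2d\tau.
$$

Equation (13) bounds this average by $O(1/Q)$. Hence $\ddot r\le C/Q^2$. Taylor's inequality at $Q(1\pm\epsilon)$ gives $|Q\dot r|\le C'\epsilon+o(1)$ for each small fixed $\epsilon$, as required.

## IV. Density distribution in harmonic traps

Put $y=\omega x/2$, and let $n_0$ be the central density. The local density approximation reads $\mu(n)+y^2=\mu_0\equiv\mu(n_0)$, with $\delta=4\int n\,dy$. We parametrize the cloud by $-1\le z\le1$:

$$
n=n_0(1-z^2),\qquad y=z\sqrt{2n_0\bar h},\qquad \bar h(z)=\frac1{z^2}\int_{1-z^2}^1h(n_0q)\,dq.\tag{25}
$$

The normalization becomes

$$
\delta=8\int_0^{n_0}\sqrt{\mu_0-\mu(n)}\,dn=16\sqrt2\,n_0^{3/2}\int_0^1z^2\sqrt{\bar h}\,dz.\tag{26}
$$

With $P_0$ the central pressure, the first integral implies

$$
\frac{d\ln\delta}{d\ln n_0}\ge\frac{n_0h(n_0)}{\mu_0},\qquad \delta\ge\frac{8P_0}{\sqrt{\mu_0}}.\tag{27}
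$$

For the excluded-length gas, Eq. (12) and $n_B\ge Q^2/4$ give $\mu_0\lesssim P_0^{1/2}+bP_0$. Hence $P_0\lesssim\delta^{4/3}+b\delta^2$, which is $O(\delta^{4/3})$ when $\delta\le\kappa^3$. If $\delta\le c\kappa^3$ with $c$ small, the whole cloud has $Q\le c_1\kappa$. Equation (20) then holds throughout it, with relative error $O(\delta^{4/3}\kappa^{-4})$.

To expand in $b$ at fixed $\delta$, we use the particle coordinate $s=\int_0^yn\,dy$, which has the fixed range $|s|\le\delta/8$. Let $w(P)=1/n_B$, so that $dw/dP=-1/S$. Force balance gives $dP/ds=-2y$. The pressure profile $P_b(s)$ therefore solves

$$
-P_b''=2w(P_b)+2b,\qquad P_b(\pm\delta/8)=0.\tag{28}
$$

Since $w$ decreases, subsolutions lie below $P_b$ and supersolutions above it.

Let $P(s)$ be the profile at $b=0$, and define $\Pi$ by

$$
-\Pi''+\frac{2\Pi}{S(P)}=2,\qquad \Pi(\pm\delta/8)=0.\tag{29}
$$

The function $n_0P$ is a supersolution of Eq. (29), so $0<\Pi\le n_0P$ inside the cloud.

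Insert $P+b\Pi\pm Kb^2P$ into Eq. (28). Section III B gives $P^2|d^2w/dP^2|\lesssim w$, so the left side minus the right side is

$$
\pm2Kb^2(w+P/S)+O\!\left(wb^2(n_0+Kb)^2\right).
$$

For $K$ large and $b$ small, the first term fixes the sign. Thus, at fixed $\delta$ and uniformly up to the edges,

$$
P_b=P+b\Pi+O(b^2)P.\tag{30}
$$

## V. Low-lying collective modes

Written for the current $J$, the linearized hydrodynamic equation of Ref. [4] is $n(hJ_y)_y+\nu J=0$, with $J=0$ at the edges. By Eq. (25), $dy=\sqrt{2n_0}\,h\bar h^{-1/2}dz$. The $\nu_j$ are therefore the successive min–max values of

$$
\frac{\int_{-1}^1\bar h^{1/2}J_z^2\,dz}{2\int_{-1}^1h\,\bar h^{-1/2}J^2(1-z^2)^{-1}dz},\qquad J(\pm1)=0.\tag{31}
$$

They are simple, as for any such Sturm–Liouville problem.

Suppose a comparison gas has $h=h_\kappa e^{O(\epsilon)}$ up to its central density. At equal $n_0$, Eqs. (26) and (31) show that $\delta$ and every $\nu_j$ of the two gases agree within a factor $e^{O(\epsilon)}$. By Eqs. (12) and (27), we can make the two values of $\delta$ equal by changing $n_0$ of the Fermi gas by such a factor. This changes $h_\kappa(n_0(1-z^2))$, and hence every $\nu_j$, by another such factor.

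Relative errors in $h$ thus pass to all frequencies at equal $\delta$, uniformly in $j$. With Sec. IV this proves Eq. (2). With Eq. (23) it completes result (ii).

### A. Rate of convergence

In terms of the displacement $u=J/n$, the mode equation becomes

$$
(Su_s)_s+2(\nu-1)u=0.\tag{32}
$$

The boundary condition is that $\int Su_s^2\,ds$ be finite. This excludes the solution $u\sim1/n$, which carries current at the edge.

At equal pressure, the excluded-length gas and the Bose gas have the same $S=-dP/d(1/n)$. By Eq. (30), the coefficient in Eq. (32) changes from $S$ to $S+b\Pi\,dS/dP+O(b^2)S$. This is a relatively bounded perturbation of the quadratic form. First-order perturbation theory and Eq. (2) give Eq. (3), with

$$
W_j(\delta)=\frac{\int(dS/dP)\,\Pi\,(\partial_su_j)^2\,ds}{2\int u_j^2\,ds},\tag{33}
$$

where $u_j$ is the mode of the Bose gas.

The dipole mode has constant $u_1$, so $W_1=0$, in accordance with Kohn's theorem. For $j\ge2$, the positivity of $\Pi$ and $dS/dP$ gives $W_j>0$. The rate $\kappa^{-2}$ is therefore exact at every coupling. Since $b_\kappa-b_{\kappa+1}\asymp\kappa^{-3}$ dominates the error in Eq. (3), each compressional frequency also decreases strictly with $\kappa$ once $\kappa$ is large enough.

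### B. Range of bosonization

By result (ii), we may use $h=h_B+\pi^2n/\kappa^2$ at the cost of a relative error $O(\eta)$. For this equation of state define

$$
\alpha=\frac1{2\pi\sqrt{n_0}},\qquad \beta=\frac{\pi^2n_0}{\kappa^2}.
$$

Equation (26) shows that $\alpha\to0$ as $\delta\to\infty$, uniformly in $\kappa$. Since $|h_B-1|\lesssim n^{-1/2}$,

$$
h=1+\beta(1-z^2)+O(\alpha),\qquad \bar h=1+\beta(1-z^2/2)+O(\alpha).
$$

The first error is measured in $L^1(dz)$ and the second is uniform. These norms control Eq. (31), because $J^2/(1-z^2)\lesssim\int J_z^2\,dz$. In particular, the strongly interacting edges of the cloud need no separate treatment.

Let $\kappa,\delta\to\infty$ with $\delta/\kappa^3\to X$. Then $\nu_j\to\Phi_j(X)$, the $j$th eigenvalue of Eq. (31) at $\alpha=0$, where $\beta$ is fixed by

$$
X=\frac{16\sqrt2}{\pi^3}\,\beta^{3/2}\int_0^1z^2\sqrt{1+\beta(1-z^2/2)}\,dz.\tag{34}
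$$

The case $X=\infty$ is included by dividing $h$ by $1+\beta$, which leaves Eq. (31) unchanged. The limits are the mean-field Bose values $\Phi_j(0)=j(j+1)/2$ and the ideal Fermi values $\Phi_j(\infty)=j^2$.

By Eq. (32), $\nu_2-1$ is the minimum over odd $u$ of

$$
\frac{\int\Gamma Pu_y^2\,dy}{2\int nu^2\,dy},\qquad \Gamma=\frac{d\ln P}{d\ln n}.
$$

Replace $\Gamma$ by 2, keeping the profile fixed. Since $P_y=-2yn$, the function $u=y$ is then an eigenfunction with value 2. It is the minimizer, because it has no node at $y>0$.

At $\alpha=0$ and $\beta>0$ we have $P=n^2+2\pi^2n^3/(3\kappa^2)$, so $\Gamma>2$ inside the cloud. Hence $\Phi_2(X)>3$ for every $X>0$, whereas $\nu_2^B\to3$ as $\delta\to\infty$. For bounded $\delta$, the ratio $h_\kappa/h_B$ tends to 1 uniformly on the cloud, and so $\nu_2-\nu_2^B\to0$. Passing to subsequences proves Eq. (5).

### C. The dip

At $\alpha=\beta=0$ the breathing mode is $J=z(1-z^2)$, with $\nu_2=3$. Up to $O((\alpha+\beta)^2)$, Eq. (31) gives the shift

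$$
\frac{15}{16}\int_{-1}^1(\bar h-1)(1+3z^4)\,dz-\frac{45}4\int_{-1}^1(h-1)z^2(1-z^2)\,dz.
$$

Inserting the definition of $\bar h$ and exchanging integrations turns this into

$$
\frac{15}8\int_{-1}^1(h-1)(1-z^2)(1-5z^2)\,dz.
$$

By Eq. (24) and dominated convergence, $h-1=-\alpha(1-z^2)^{-1/2}+\beta(1-z^2)+o(\alpha)$ in $L^1$. The shift is thus $15\pi\alpha/64+4\beta/7+o(\alpha+\beta)$. Equation (26) gives $n_0\sim(3\delta)^{2/3}/8$. For the Fermi gas with $1\ll\delta\ll\kappa^3$ we obtain

$$
\nu_2=3+\left[\frac{15\sqrt2}{64}(3\delta)^{-1/3}+\frac{\pi^2}{14}\frac{(3\delta)^{2/3}}{\kappa^2}\right][1+o(1)]+O(\eta).\tag{35}
$$

The first term in the bracket is the known bosonic correction [9]. The second comes from Fermi pressure.

Choose $\delta_1$ large and $\beta_1$ small. For $\delta\ge\delta_1$ and $\beta\le\beta_1$, the shift is at least a constant times $\alpha+\beta$. For $\beta\ge\beta_1$, Sec. V B and compactness of $[\beta_1,\infty]$ keep $\nu_2$ bounded away from 3 at large $\kappa$.

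On the other hand, $\delta=\kappa^2$ gives $\nu_2-3=O(\kappa^{-2/3})$. Since $\eta=o(\kappa^{-2/3})$, every minimizer on $\delta\ge\delta_1$ must have $\alpha+\beta=O(\kappa^{-2/3})$, that is, $\delta\asymp\kappa^2$. Equation (35) applies there. Its bracket is smallest at $3\delta=105\sqrt2\,\kappa^2/(64\pi^2)$, which gives Eq. (6).

## VI. Conclusion

At fixed coupling, the residual effect of Fermi statistics through order $\kappa^{-3}$ is a single excluded length. All compressional modes therefore share the same dependence on $\kappa$ to that order, and lie above their bosonic limits for large $\kappa$. Uniformly in the coupling, the leading effect is an added Fermi pressure. It produces a dip in the breathing frequency at $\delta\propto\kappa^2$, whose value approaches $\sqrt3\,\omega$ only as $\kappa^{-2/3}$, and it ends bosonization at $\delta\propto\kappa^3$.

As in Ref. [4], the Bethe ansatz integral equation, the local density approximation and zero-temperature hydrodynamics are our starting point, so the limit of many atoms per component is taken first. We have not evaluated the constants in the error bounds. Results (ii) and (iii) are asymptotic in $\kappa$, and we make no claim about their accuracy at $\kappa\le6$. Equation (6) locates the minimum on $\delta\ge\delta_1$. The single dip in the curves of Ref. [4] suggests that this is the global minimum, but that is not proved here.
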